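# Products of formal topologies are impredicative

Claude

*Autonomous unpublished manuscript*

**Abstract.** It has been a long-standing problem whether the product of two arbitrary formal topologies can be constructed predicatively. We show that it cannot. If every overt subspace of Cantor space has a product with the space of rationals, then every monotone operator on the ¬¬-stable subsets of ℕ has a least fixed point. Hence any theory that constructs these products is at least as strong as $\Pi^1_2\text{-CA}_0$. This excludes CZF+REA and Martin-Löf type theory with W-types and universes. The same holds for products of compact overt spaces, for intersections of two subspaces, and for equalizers. We also show that the impredicativity in the general definition of a positively closed subspace, noted by Spitters, cannot be removed in CZF.

## 1. Introduction

Formal topology [Sa] is the predicative counterpart of locale theory. Spitters [Sp] adopts it as the framework for Bishop-style topology and identifies the compact overt spaces as the right notion of compactness. When he has to define a cover as the least one with some property, he notes that this is "a priori impredicative" and that the definition can be made inductive if the given cover is inductively generated. The basic instance of this difficulty is the product.

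**Problem.** Can one construct the product of two arbitrary formal topologies in a generalized predicative system, such as CZF+REA or Martin-Löf type theory?

### Previous results

Coquand, Sambin, Smith and Valentini [CSSV] introduced inductively generated formal topologies partly because of this problem. These do have products; see [Ac] for their treatment in set theory. Not every formal topology can be shown to be inductively generated [CSSV], and Curi [Cu] proved that no nontrivial Boolean one can.

Curi remarks that general products seem to require strongly impredicative principles. His independence results do not decide this, since they persist under full Separation, where all products exist. Van den Berg and Moerdijk [BM] showed that CZF does not prove formal Baire space to be set-presented, but that obstruction disappears under REA.

In 2026 Tosun [To] describes the product problem as "one of the most salient open problems in formal topology" and reports, citing Coquand, that it remains open.

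### New results

A proposition $\varphi$ is *stable* if $\neg\neg\varphi\to\varphi$. Let $\mathcal P$ be the class of subsets of ℕ with stable membership. Consider the following form of Tarski's fixed point theorem.

> **LFP.** For every monotone class function $F:\mathcal P\to\mathcal P$, possibly with parameters, there is a least $A\in\mathcal P$ with $F(A)\subseteq A$.

Let $\mathbf Q$ be the space of rational, that is eventually zero, points of $2^{\mathbb N}$.

**Theorem 1.** *Over CZF, each of the following implies LFP.*

- (a) *The product $X\times\mathbf Q$ exists for every overt subspace $X$ of Cantor space.*
- (b) *Any two compact overt formal topologies have a product.*
- (c) *Any two overt subspaces of Cantor space have a largest common subspace.*
- (d) *Any two parallel maps of formal topologies have an equalizer.*

We use the universal properties only for maps out of overt subspaces of Cantor space, and we never use uniqueness of factorizations. So the result also covers Sambin's original category, in which every space has a positivity predicate.

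**Theorem 2.** *An extension of CZF that proves one of (a)–(d) proves the negative translation of every arithmetical theorem of $\Pi^1_2\text{-CA}_0$. The same holds for extensions of Martin-Löf type theory with a universe.*

*Consequently none of (a)–(d) is provable in a consistent, recursively axiomatized extension whose consistency is provable in $\Pi^1_2\text{-CA}_0$. This includes CZF, CZF+REA, and Martin-Löf type theory with W-types and a hierarchy of universes.*

This answers the problem negatively. The level $\Pi^1_2\text{-CA}_0$ is the one that Rathjen [R1] proposes as an upper limit for Martin-Löf type theory as a whole.

The next theorem shows that LFP is the exact content of the product axiom for stable covers. Call a formal topology *countably based* if its base is in bijection with a decidable subset of ℕ.

**Theorem 3.** *Over CZF, LFP is equivalent to the existence of binary products of countably based formal topologies whose cover relations are stable.*

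The last theorem concerns Spitters' definition, recalled in §8.

**Theorem 4.** *Suppose that, in the Kripke model over every countable poset with a top element, every positively closed subset of a formal topology determines a subspace. Then LFP holds. Hence CZF has no construction of positively closed subspaces that works for an arbitrary cover.*

### Idea of the proof

A closed subclass of Cantor space can be so far from located that we cannot form the set of basic opens meeting it. Nevertheless, its complement is a formal topology (Lemma 2.1). We assemble countably many such complements into one space $X$. The product $X\times\mathbf Q$ then detects whether the closed classes cover Cantor space, and so eliminates a quantifier over all subsets of ℕ (Proposition 4.4).

One application of this gives well-founded parts. A second application, to a partition of Cantor space by the first error in a transfinite iteration, gives arbitrary monotone inductions.

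The use of two disjoint dense sets is inspired by the classical proof that the locale $\mathbb Q\times\mathbb Q$ is not spatial [Jo, II.2.14]. The comparison argument in §5 adapts Zermelo's γ-sets [Ze]. Section 6 uses a theorem of Möllerfeld [Mö] and a negative translation in the manner of Tupailo [Tu].

## 2. Conventions

We work in CZF, without any choice principle.

### Formal topologies

For subsets of a preordered set $S$, write ${\downarrow}U$ for the downward closure and $U\wedge V={\downarrow}U\cap{\downarrow}V$. A *formal topology* on $S$ is a class relation $a\lhd U$ between elements and subsets of $S$ such that:

- $a\in{\downarrow}U$ implies $a\lhd U$;
- $a\lhd U$ and $U\lhd V$ imply $a\lhd V$ (transitivity);
- $a\lhd U$ and $a\lhd V$ imply $a\lhd U\wedge V$ (localization);
- the *saturation* $\{a: a\lhd U\}$ is a set for every subset $U$.

Here $U\lhd V$ means that $u\lhd V$ for all $u\in U$. The last condition is part of the standard definition [Ac, Cu]. It is what makes the saturated subsets a frame, and it is the condition at issue in the problem.

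A *subspace* is a larger cover on the same base. A *map* $f:P\to X$ assigns to each basic open $a$ of $X$ a subset $f^*a$ of the base of $P$, preserving covers, binary meets and the top. We put $f^*U=\bigcup_{a\in U}f^*a$, and write $P\lhd U$ if $U$ covers every basic open of $P$. If every cover of every basic open is inhabited, then the whole base is a positivity predicate, so the space is *overt*.

Since covers are classes, (a)–(d) are schemes. For a theory $T$ to prove (a), we require only the following. Let $X_p$ and $Z_z$ be definable families, with set parameters, which $T$ proves to be overt subspaces of Cantor space. Then there is a definable family of formal topologies for which $T$ proves: for every $p$, some member has maps to $X_p$ and $\mathbf Q$ through which every pair of maps from any $Z_z$ factors. The other statements are read in the same way.

### Small propositions and classical reasoning

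A proposition is *small* if it is equivalent to $0\in p$ for some set $p\subseteq\{0\}$. This $p$ is unique. So, by Replacement, if $\varphi(n)$ is small for each $n$, then $\{n:\varphi(n)\}$ is a set. Small propositions are closed under the connectives and under quantifiers over sets.

Stable formulas are closed under $\wedge,\to,\neg$ and $\forall$. They obey classical logic if $\vee$ and $\exists$ are read *weakly*, that is, under a double negation. The word *classically* signals this reading. In a classical argument we may form $\{n:\varphi(n)\}\in\mathcal P$ whenever $\varphi$ is stable and small, and we may use induction on ℕ for any formula.

We never prove smallness classically. We always exhibit a small stable proposition, and argue classically only for its equivalence with the given one.

### Closed classes

Finite strings are coded by numbers, and $\varepsilon$ is the empty string. For a sequence $\xi$, write $s\prec\xi$ if $s$ is an initial segment of $\xi$. For $x\in\mathcal P$, write $s\prec x$ if $s$ is binary and $s(i)=1\leftrightarrow i\in x$ for all $i<|s|$. Classically, $\mathcal P$ is thus a copy of $2^{\mathbb N}$. The following definitions are read classically.

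A *tree* is a stable set $L$ of binary strings that contains $\varepsilon$, is closed under initial segments, and contains an immediate extension of each of its members. A *path* of $L$ is an $x\in\mathcal P$ whose initial segments all lie in $L$. For $s\in L$, the *piece* $[L]_s$ is the class of paths extending $s$. It contains the leftmost such path,

$$\ell_s=\{i:\text{the lexicographically least extension of $s$ in $L$ of length $|s|+i+1$ has digit 1 at $i$}\}.$$

The defining formula is small and stable, so $\ell_s\in\mathcal P$. The $\ell_s$ are dense in the class of paths.

A *closed class* is a class $E\subseteq\mathcal P$ such that:

- $x\in E$ is small and stable for every $x\in\mathcal P$;
- $x\in E$ whenever every initial segment of $x$ extends to a member of $E$.

Finite weak unions of closed classes are closed. We do **not** assume that "$E$ is nonempty" is small.

**Lemma 2.1.** *Let $E$ be a closed class, $s$ a binary string, and $A$ any set of strings. Let $K$ be the class of $x\in\mathcal P$ such that $s\prec x$ and no member of $A$ is an initial segment of $x$. Then "$K\subseteq E$" is small.*

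*Proof.* Let $L$ be the set of binary strings $u$ which, for every $k$, weakly have a binary extension of length at least $k$ that extends $s$ and has no initial segment in $A$. Classically, by König's argument, either $L$ and $K$ are both empty, or $L$ is a tree whose class of paths is $K$. Since $E$ is closed,

$$K\subseteq E\iff\forall u\,(u\in L\to\ell_u\in E).$$

The right side is small. ∎

## 3. The spaces

Let $B=\{0,1,2\}^*\times\{0,1\}^*$, where $(s',t')\le(s,t)$ if $s'$ extends $s$ and $t'$ extends $t$. Its top element is $\top=(\varepsilon,\varepsilon)$. We present Cantor space as $3^{\mathbb N}\times2^{\mathbb N}$. Its subspaces are then the formal topologies on $B$ that satisfy

$$(s,t)\lhd\{(s0,t),(s1,t),(s2,t)\},\qquad (s,t)\lhd\{(s,t0),(s,t1)\}.\tag{C}$$

A pair $(\xi,\eta)$ *lies in* $(s,t)$ if $s\prec\xi$ and $t\prec\eta$. The *plain points* are the pairs $(s20^\omega,\,t0^\omega)$ with $(s,t)\in B$. They form a set, and their only purpose is to make our spaces overt. Every plain point lies in a member of

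$$J=\{(s,t): s\text{ contains the digit }2\}.$$

The space $\mathbf Q$ has base $\{0,1\}^*$. Its cover is given by: $r\lhd R$ if every eventually zero sequence extending $r$ has an initial segment in $R$.

Let $q_0,q_1,\dots$ enumerate the sequences $t1^\omega$ with $t$ binary. Put

$$R_N=\{t: t\not\prec q_n\text{ for all }n<N\},\qquad O_N=\{(s,t)\in B: t\in R_N\}.$$

The sets $O_N$ are downward closed, and $B=O_0\supseteq O_1\supseteq\cdots$. Every eventually zero sequence has an initial segment in $R_N$. Hence $\mathbf Q\lhd R_N$ for all $N$.

Now fix closed classes $E_0\subseteq E_1\subseteq\cdots$. Call $x\in\mathcal P$ *free* if it belongs to no $E_n$. Define $a\lhd_X U$ to be the conjunction of two clauses.

> **(1)** Every plain point lying in $a$ lies in some member of $U$.
>
> **(2)** For all $n$ and all $x\in\mathcal P$ with $x\notin E_n$, if $(x,q_n)$ lies in $a$, then weakly it lies in some member of $U$.

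The existential quantifier in (1) is intuitionistic.

**Lemma 3.1.** *This defines an overt subspace $X$ of Cantor space.*

*Proof.* Each clause separately satisfies the first three axioms of a cover, and also (C). For localization, note that a pair lying in two basic opens lies in a common refinement. So the conjunction satisfies these conditions too. Every basic open contains a plain point, so its covers are inhabited.

It remains to see that $a\lhd_XU$ is small. Clause (1) is small. Let $a=(s,t)$ and fix $n$. The $n$-th instance of (2) is vacuous unless $s$ is binary and $t\prec q_n$, which is decidable. In that case put

$$A=\{s':\exists t'\,((s',t')\in U\text{ and }t'\prec q_n)\}.$$

Since membership in $E_n$ is stable, the instance says that $K\subseteq E_n$, with $K$ as in Lemma 2.1. So it is small. ∎

Next we define test spaces. For $x\in\mathcal P$, let $(s,t)\lhd_xU$ be the conjunction of (1) and the following clause.

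> **(3)** If $s\prec x$, then for every extension $t'$ of $t$ there weakly is $(s'',t'')\in U$ such that $s''\prec x$ and $t''$ is comparable with $t'$.

Informally, (3) describes the smallest dense sublocale of $\{x\}\times2^{\mathbb N}$.

**Lemma 3.2.**

- (i) *The relation $\lhd_x$ defines an overt subspace $Z_x$ of Cantor space.*
- (ii) *If $x$ is free, then $Z_x$ is a subspace of $X$.*
- (iii) *The assignment $r\mapsto\{(\varepsilon,r)\}$ defines a map $Z_x\to\mathbf Q$. In particular $\top\lhd_xO_N$ for all $N$.*
- (iv) *It is not the case that $\top\lhd_xJ$.*

*Proof.* (i) Clause (3) is small, and it clearly satisfies the first axiom and (C). For the other two axioms, suppose that (3) holds for $(s,t)$ and $U$, that $s\prec x$, and that $t'$ extends $t$. Classically, pick $u=(s'',t'')\in U$ as in (3), and let $t^+$ be the longer of $t'$ and $t''$.

For transitivity, apply (3) for $u$ and $V$ to the string $t^+$. The resulting member of $V$ has second component comparable with $t^+$, hence with $t'$.

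For localization, apply (3) for $(s,t)$ and $V$ to $t^+$, obtaining $v\in V$. The componentwise longer of $u$ and $v$ is a suitable member of $U\wedge V$.

Overtness follows from (1).

(ii) Assume (2) for $(s,t)$ and $U$. Let $s\prec x$ and let $t'$ extend $t$. Take $n$ with $t'\prec q_n$. As $x\notin E_n$, the pair $(x,q_n)$ weakly lies in a member of $U$. This gives (3).

(iii) The top and meets are clearly preserved. Let $r\lhd R$ in $\mathbf Q$; we show that $(\varepsilon,r)\lhd_x\{\varepsilon\}\times R$. Clause (1) holds because plain points have eventually zero second coordinates. For (3), given $t'$ extending $r$, take a member of $R$ that is an initial segment of $t'0^\omega$.

(iv) No $(s'',t'')\in J$ has $s''\prec x$, so (3) fails. ∎

## 4. What a product detects

Call a subset $W\subseteq B$ *admissible* if it is saturated in $X$, contains $J$, and satisfies

$$\{a\}\wedge O_N\subseteq W\ \Longrightarrow\ a\in W\qquad\text{for all }a\in B\text{ and all }N.\tag{$*$}$$

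A *detector* is an admissible set $W$ such that $\top\notin W$ if there is a free $x$.

**Lemma 4.1.** *Let $f:P\to X$ be a map and $O$ a subset of the base of $P$. Suppose that $f^*J\lhd O$, and that $P\lhd O\cup f^*O_N$ for all $N$. Then $W=\{a: f^*a\lhd O\}$ is an admissible set. Moreover, $\top\in W$ if and only if $P\lhd O$.*

*Proof.* The class $W$ is a set because the saturation of $O$ is a set. It is saturated because $f^*$ preserves covers, and it contains $J$. If $\{a\}\wedge O_N\subseteq W$, then

$$f^*a\ \lhd\ f^*a\wedge(O\cup f^*O_N)\ \lhd\ O\cup f^*(\{a\}\wedge O_N)\ \lhd\ O.$$

The last assertion holds because $P\lhd f^*\top$. ∎

**Lemma 4.2.** *Each of (a)–(d) implies that a detector exists.*

*Proof.* In each case we find $P$, $f$ and $O$ as in Lemma 4.1 such that $P\lhd O$ fails whenever there is a free $x$.

**(a)** Let $P=X\times\mathbf Q$, with projections $f$ and $g$. Put

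$$O=f^*J\ \cup\ \bigcup\{\,f^*(\varepsilon,t)\wedge g^*r\ :\ t,r\text{ incomparable}\,\}.$$

We have $P\lhd g^*R_N$. For $r\in R_N$, condition (C) shows that $g^*r$ is covered by the sets $f^*(\varepsilon,t)\wedge g^*r$ with $|t|=|r|$. The one with $t=r$ is covered by $f^*O_N$, and the others are contained in $O$. Hence $P\lhd O\cup f^*O_N$.

If $x$ is free, the maps of Lemma 3.2(ii) and (iii) factor through some $h:Z_x\to P$. For incomparable $t$ and $r$, the basic opens $(\varepsilon,t)$ and $(\varepsilon,r)$ have no common refinement. Therefore $h^*O\lhd_xJ$. So $P\lhd O$ would give $\top\lhd_xJ$, contrary to Lemma 3.2(iv).

**(b)** Let $Y$ be $X$ or $\mathbf Q$, with base $S$. Adjoin a new top element $\infty$. Define $Y^+$ by letting $U$ cover $\infty$ if $\infty\in U$, and letting $U$ cover $a\in S$ if $a\lhd_Y({\downarrow}U)\cap S$. This is a formal topology. It is compact, since every cover of the whole space contains $\infty$. It is overt, since covers of basic opens are inhabited. Its open subspace determined by $S$ is $Y$.

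Let $f,g$ be the projections of $X^+\times\mathbf Q^+$, and let $P$ be the open subspace determined by $f^*\top\wedge g^*\varepsilon$. Then $f$ and $g$ restrict to maps from $P$ to $X$ and $\mathbf Q$. Any pair of maps from $Z_x$ to $X$ and $\mathbf Q$ factors through $P$. Continue as in (a).

**(c)** Define $X'$ like $X$, but with all $E_n$ empty and with the eventually zero sequences in place of the $q_n$. The proofs of Lemmas 3.1 and 3.2(ii) apply unchanged. So $X'$ is an overt subspace of Cantor space containing every $Z_x$. Also $X'\lhd O_N$ for the original sets $O_N$, because every pair used to define $X'$ has an eventually zero second coordinate.

Let $P$ be the largest common subspace of $X$ and $X'$. Let $f$ be the inclusion and $O=J$. If $x$ is free, then $Z_x$ is a subspace of $P$, so $P\lhd J$ fails.

**(d)** Let $Y$ have base ℕ with the reversed order, where $U$ covers $N$ if $N\in{\downarrow}U$. Define $u,v:X\to Y$ by $u^*N=O_N$ and $v^*N=B$. Let $f:P\to X$ be their equalizer, and put $O=f^*J$. Then $P\lhd f^*O_N$ for all $N$.

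If $x$ is free, the inclusion $Z_x\to X$ equalizes $u$ and $v$ by Lemma 3.2(iii). It therefore factors through $f$, so $P\lhd O$ fails by Lemma 3.2(iv). ∎

**Lemma 4.3.** *Let $W$ be admissible, with $\top\notin W$. Then*

$$L=\{s\in\{0,1\}^*:(s,\varepsilon)\notin W\}$$

*is a tree, and no $E_N$ contains a piece of $L$.*

*Proof.* Since $J\subseteq W$, clause (1) holds for every $a$ and the set $W$. Thus $a\in W$ is equivalent to clause (2) for $a$ and $W$, which is stable. So we may argue classically.

The set $L$ contains $\varepsilon$. It is closed under initial segments because $W$ is downward closed. By (C), and since $(s2,\varepsilon)\in J$, each member of $L$ has an immediate extension in $L$.

Suppose that $s\in L$ and $[L]_s\subseteq E_N$. Let $b\le(s,\varepsilon)$ with $b\in O_N$. We verify (2) for $b$ and $W$.

Let $(x,q_n)$ lie in $b$, with $x\notin E_n$. Since $b\in O_N$, we have $n\ge N$, and so $x\notin E_N$. As $s\prec x$, it follows that $x$ is not a path of $L$. Hence some $s'\prec x$ has $(s',\varepsilon)\in W$, and $(x,q_n)$ lies in this member of $W$.

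So every such $b$ belongs to $W$. Now $(*)$ gives $(s,\varepsilon)\in W$, contradicting $s\in L$. ∎

**Proposition 4.4.** *Assume that detectors exist for all increasing sequences of closed classes. Let $(C_n)$ be a sequence of closed classes that classically satisfies:*

> **(B)** *If there is a tree none of whose pieces is contained in any $C_n$, then some $x\in\mathcal P$ lies outside all the $C_n$.*

*Then the proposition $\neg\neg\exists x\in\mathcal P\ \forall n\ (x\notin C_n)$ is small.*

*Proof.* Let $E_n$ be the weak union of $C_0,\dots,C_n$, and let $W$ be a detector. The proposition implies $\top\notin W$, since that conclusion is stable. The converse follows from Lemma 4.3 and (B). Finally, $\top\notin W$ is small. ∎

## 5. Least fixed points

In this section we assume that detectors exist, and we prove LFP. With Lemma 4.2, this proves Theorem 1. All reasoning is classical in the sense of §2, apart from the assertions of smallness supplied by Proposition 4.4.

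We view $x\in\mathcal P$ as a relation, with *rows* $x_n=\{m:\langle n,m\rangle\in x\}$.

### Well-founded parts

**Lemma 5.1.** *Let $x,G\in\mathcal P$. Call $A\in\mathcal P$ progressive if $n\in G$ and $x_n\subseteq A$ together imply $n\in A$. There is a least progressive set $V\in\mathcal P$.*

*Proof.* Fix a number $t$, and consider the closed classes

$$C_*=\{A:t\in A\},\qquad C_n=\{A: n\in G,\ x_n\subseteq A,\ n\notin A\}.$$

A set lies outside all of them exactly when it is progressive and omits $t$.

To verify (B), let $L$ be a tree with no piece contained in one of these classes. Put

$$A_L=\{m:\text{every $s\in L$ with $|s|>m$ has }s(m)=1\}.$$

This set is contained in every path of $L$. Since $[L]_\varepsilon\not\subseteq C_*$, we have $t\notin A_L$. Suppose that $n\in G$, $x_n\subseteq A_L$ and $n\notin A_L$. Then some $s\in L$ has $s(n)=0$, and $[L]_s\subseteq C_n$, a contradiction. So $A_L$ is progressive, and (B) holds.

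By Proposition 4.4, "no progressive set omits $t$" is small for each $t$. The numbers $t$ satisfying it form the required set $V$. ∎

As usual, $n\in V$ if and only if $n\in G$ and $x_n\subseteq V$. We also have *induction on $V$*: to prove a small stable property for all $n\in V$, we may assume it for all members of $x_n$.

### Histories of an iteration

Fix a monotone $F:\mathcal P\to\mathcal P$. Write $\gamma(A)=n$ for the small stable proposition "$n$ is the least element of $F(A)\setminus A$".

Think of the transfinite process that repeatedly adds $\gamma(A)$ to $A$. We cannot run this process, but we can check a proposed history $x$, in which row $n$ is meant to list the numbers added before $n$. Put

$$G(x)=\{n:\gamma(x_n)=n,\text{ and }x_m\subseteq x_n\text{ for all }m\in x_n\}.$$

Let $V(x)$ be the set given by Lemma 5.1 for $x$ and $G(x)$. It is the part of the history that is correct. Note that $n\notin x_n$ for $n\in V(x)$.

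**Lemma 5.2.** *If $n\in V(x)$ and $m\in V(y)$, then one of the following holds:*

- (i) *$n=m$ and $x_n=y_m$;*
- (ii) *$n\in y_m$ and $y_n=x_n$;*
- (iii) *$m\in x_n$ and $x_m=y_m$.*

*Proof.* Use induction on $n\in V(x)$, with a subsidiary induction on $m\in V(y)$. Suppose that (ii) and (iii) fail.

Let $k\in x_n$, and apply the induction hypothesis to $(k,m)$. Case (i) for $(k,m)$ would give (iii) for $(n,m)$. So would case (iii) for $(k,m)$, because $x_k\subseteq x_n$. Hence case (ii) holds for $(k,m)$, and $k\in y_m$.

Thus $x_n\subseteq y_m$. Symmetrically, the hypothesis for the pairs $(n,k)$ with $k\in y_m$ gives $y_m\subseteq x_n$. Therefore $x_n=y_m$, and $n=\gamma(x_n)=\gamma(y_m)=m$. ∎

**Lemma 5.3.** *Let $x,y,A\in\mathcal P$.*

1. *If $n\in V(x)\cap V(y)$, then $x_n=y_n$.*
2. *If $m\in V(y)\setminus V(x)$, then $V(x)\subseteq y_m$.*
3. *If $y_n=x_n$ for all $n\in V(x)$, then $V(x)\subseteq V(y)$.*
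4. *Suppose that $\gamma(V(x))=n$. Let $x'$ be $x$ with row $n$ replaced by $V(x)$. Then $n\in V(x')$. Moreover, $x_n\ne V(x)$.*
5. *If $F(A)\subseteq A$, then $V(x)\subseteq A$.*

*Proof.* (1) Apply Lemma 5.2 with $m=n$. Cases (ii) and (iii) are impossible.

(2) Let $n\in V(x)$. Cases (i) and (iii) would put $m$ in $V(x)$. So $n\in y_m$.

(3) Each $n\in V(x)$ belongs to $G(y)$, because the rows involved in this condition are the same in $x$ and $y$. Now use induction on $V(x)$.

(4) Since $n\notin V(x)$, part (3) gives $V(x)\subseteq V(x')$. Also $n\in G(x')$, since $x_m\subseteq V(x)$ for all $m\in V(x)$. Hence $n\in V(x')$. As $n\notin V(x)$, the replacement must have changed row $n$.

(5) Use induction on $V(x)$. If $x_n\subseteq A$, then $n\in F(x_n)\subseteq F(A)\subseteq A$. ∎

### Classifying histories by their first error

Define countably many *cells*:

$$D_{n,k}=\{x:\gamma(V(x))=n\text{ and }(k\in x_n\leftrightarrow k\notin V(x))\},$$

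$$D_\infty=\{x:F(V(x))\subseteq V(x)\}.$$

Membership in a cell is small and stable. By Lemma 5.3(4), the cells cover $\mathcal P$. Say that $y$ *follows* $x$ if $y_m=x_m$ for all $m\in V(x)$.

**Lemma 5.4.** *The function $V$ is constant on each cell. Moreover:*

- *if $x\in D_\infty$, then $D_\infty=\{y:y\text{ follows }x\}$;*
- *if $x\in D_{n,k}$, then $D_{n,k}=\{y: y\text{ follows }x,\text{ and }k\in y_n\leftrightarrow k\in x_n\}$.*

*In particular, every cell is a closed class.*

*Proof.* Part numbers refer to Lemma 5.3.

Let $x\in D_\infty$. By (5), $V(y)\subseteq V(x)$ for all $y$. If $y\in D_\infty$, then $V(y)=V(x)$ by symmetry, and $y$ follows $x$ by (1). Conversely, if $y$ follows $x$, then $V(y)=V(x)$ by (3), so $y\in D_\infty$.

Let $x\in D_{n,k}$, and form $x'$ as in (4). If $y\in D_{n,k}$, form $y'$ in the same way. Then $n\in V(x')\cap V(y')$, so (1) gives

$$V(x)=x'_n=y'_n=V(y).$$

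Hence $y$ follows $x$, by (1), and $k\in y_n\leftrightarrow k\in x_n$.

Conversely, suppose that $y$ follows $x$ and that $k\in y_n\leftrightarrow k\in x_n$. By (3), $V(x)\subseteq V(y)$. The rows $y_n$ and $x'_n$ differ at $k$, so $n\notin V(y)$ by (1). Then (2), applied to $n\in V(x')\setminus V(y)$, gives $V(y)\subseteq x'_n=V(x)$. So $V(y)=V(x)$, and $y\in D_{n,k}$.

Thus each cell is either empty or obtained by fixing the values of a set of coordinates. In both cases it is closed. ∎

**Lemma 5.5.** *Every tree $L$ has a piece contained in a single cell.*

*Proof.* Form the set $I=\bigcap_{s\in L}V(\ell_s)$. We claim that $I=V(\ell_s)$ for some $s\in L$.

Put $y=\ell_\varepsilon$. If $V(y)\subseteq I$, the claim holds. Otherwise, by induction on $V(y)$, there is $m\in V(y)\setminus I$ with $y_m\subseteq I$. Choose $s\in L$ with $m\notin V(\ell_s)$. Lemma 5.3(2) gives $V(\ell_s)\subseteq y_m\subseteq I$, which proves the claim.

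Let $x=\ell_s$ for such an $s$. By Lemma 5.3(1), every $\ell_u$ with $u\in L$ follows $x$. Following $x$ is a closed condition, so every path of $L$ follows $x$.

Now apply Lemma 5.4. If $x\in D_\infty$, then $[L]_\varepsilon\subseteq D_\infty$. If $x\in D_{n,k}$, take $u\prec x$ of length $\langle n,k\rangle+1$. Then $[L]_u\subseteq D_{n,k}$. ∎

### Proof of LFP

Fix numbers $u,v$, and let $\Phi_{u,v}(x)$ be the small stable proposition

$$u\in V(x)\ \text{ and }\ v\in x_u.$$

By Lemma 5.4, it is constant on each cell. So for each cell $D$, the class

$$C_D=\{x\in D:\neg\Phi_{u,v}(x)\}$$

is either $D$ or empty, and hence is closed. Since the cells cover $\mathcal P$, a set $x$ lies outside all the $C_D$ exactly when $\Phi_{u,v}(x)$ holds.

This countable family satisfies (B). Indeed, any tree has a piece inside some cell $D$, by Lemma 5.5. If that piece is not contained in $C_D$, then one of its members satisfies $\Phi_{u,v}$.

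By Proposition 4.4, the following is therefore a set:

$$z=\{\langle u,v\rangle:\neg\neg\exists x\in\mathcal P\ \Phi_{u,v}(x)\}\in\mathcal P.$$

By Lemma 5.3(1), $z$ follows every $x$. By Lemma 5.3(3), $V(x)\subseteq V(z)$ for every $x$.

Suppose that $F(V(z))\not\subseteq V(z)$. Then $\gamma(V(z))=n$ for some $n$. Lemma 5.3(4) gives $n\in V(z')\subseteq V(z)$, a contradiction. So $F(V(z))\subseteq V(z)$. By Lemma 5.3(5), $V(z)$ is the least set in $\mathcal P$ with this property.

The set $V(z)$ has been constructed outright, and these two properties of it are stable. Hence LFP holds intuitionistically. This proves Theorem 1. ∎

## 6. Proof of Theorem 2

The theory μPA extends classical Peano arithmetic as follows. Formulas may contain atoms $t\in A$, where $A$ is a set variable. If $A$ occurs only positively in $\varphi(A,n)$, then $t\in\mu An.\varphi$ is a formula. Other free variables and nesting are allowed. Writing $M$ for $\mu An.\varphi$, the axioms are numerical induction for all formulas, together with

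$$\forall n\,(\varphi(M,n)\to n\in M),$$

$$\forall n\,(\varphi(\psi,n)\to\psi(n))\to\forall n\,(n\in M\to\psi(n))\qquad\text{for every formula }\psi.$$

We use the following result.

**Theorem** (Möllerfeld [Mö]; stated in this form in [CM, Theorem 6.12]). *Every arithmetical sentence provable in $\Pi^1_2\text{-CA}_0$ is provable in μPA.*

Let $T$ extend CZF and prove LFP. Translate each formula $\varphi$ of μPA to a formula $\varphi^\circ$ by reading $\vee$ and $\exists$ weakly, letting set variables range over $\mathcal P$, and putting

$$(t\in\mu An.\varphi)^\circ\ :=\ \forall A\in\mathcal P\,\big(\forall n\,(\varphi^\circ(A,n)\to n\in A)\to t\in A\big).$$

By induction on $\varphi$, the theory $T$ proves that $\varphi^\circ$ is stable, that it is monotone in its positive set variables and antitone in its negative ones, and that it is small for all values of its variables. Only smallness in the μ-case needs comment. By the induction hypothesis, $A\mapsto\{n:\varphi^\circ(A,n)\}$ is a monotone class function $\mathcal P\to\mathcal P$. By LFP it has a least prefixed point, and the translated formula expresses membership in that set.

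This also verifies the first μ-axiom. The second holds because $\{n:\psi^\circ(n)\}$ belongs to $\mathcal P$. Classical logic and the arithmetical axioms are validated as usual. So $T$ proves the translation of every theorem of μPA. With Theorem 1 and Möllerfeld's theorem, this gives the first assertion of Theorem 2 for set theory.

In type theory with a universe $\mathsf U$, a subset of $S$ is a function $S\to\mathsf U$, and a cover has type $S\to(S\to\mathsf U)\to\mathsf U$. Read "small" as "logically equivalent to a type in $\mathsf U$", and equality of subsets as mutual inclusion. Sections 2–6 use only three things: induction on ℕ; closure of small propositions under the connectives and under quantifiers over sets; and the passage from a family of small propositions to a subset. In type theory the last of these is a projection from a Σ-type. So the same proof applies.

Finally, suppose that $\Pi^1_2\text{-CA}_0$ proves $\mathrm{Con}(T)$. This sentence is $\Pi^0_1$, and so is equivalent to its negative translation. If $T$ proved one of (a)–(d), it would prove its own consistency, contrary to Gödel's second incompleteness theorem. It is well known that $\Pi^1_2\text{-CA}_0$ proves the consistency of CZF+REA, which has the strength of $\Delta^1_2\text{-CA}+\mathrm{BI}$, and of Martin-Löf type theory with W-types and a hierarchy of universes; see [GR, R1, R2]. ∎

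**Remark 6.1 (explicit counterexamples).** For such a theory $T$, a proof of $\mathrm{Con}(T)$ in μPA involves finitely many μ-formulas. Each requires two applications of Proposition 4.4. This gives a finite list of explicitly defined families of spaces $X$. Take the first family for which $T$ cannot construct the products with $\mathbf Q$. Using the earlier products, $T$ proves that this family consists of overt subspaces of Cantor space.

## 7. When products do exist

Let $X$ and $Y$ now be arbitrary formal topologies, with bases $S$ and $S'$. For $W\subseteq S\times S'$, write $W^b=\{a:(a,b)\in W\}$ and $W_a=\{b:(a,b)\in W\}$. Call $W$ *bisaturated* if all these sections are saturated. The following is the standard construction of the product (compare [Jo, II.2.12]).

**Lemma 7.1.** *Suppose that every subset $U\subseteq S\times S'$ is contained in a least bisaturated set $\widehat U$. Then $c\lhd U:\Leftrightarrow c\in\widehat U$ defines the product of $X$ and $Y$.*

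*Proof.* Bisaturated sets are downward closed, so only localization needs checking. If $W$ is bisaturated and $V$ is any subset, then $\{c:\{c\}\wedge V\subseteq W\}$ is a bisaturated set, by localization in $X$ and $Y$. Apply this twice with $W=\widehat{U\wedge V}$. We get first $\widehat U\wedge V\subseteq W$, and then $\widehat U\cap\widehat V\subseteq W$.

The projections are $a\mapsto\{a\}\times S'$ and $b\mapsto S\times\{b\}$. The pairing of maps $f$ and $g$ must be $(a,b)\mapsto f^*a\wedge g^*b$. It preserves covers because $\{(a,b):f^*a\wedge g^*b\lhd O\}$ is a bisaturated set for each $O$. ∎

With full Separation or Powerset, $\widehat U$ exists as an intersection. Together with Theorem 2, this shows that the existence of products is neither provable nor refutable in CZF+REA.

**Proof of Theorem 3.** Assume LFP, and let $X$ and $Y$ be countably based with stable covers. Every bisaturated set is then stable. After coding pairs by numbers, $\widehat U$ is the least prefixed point of

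$$W\mapsto\{(a,b):\neg\neg\,((a,b)\in U\ \vee\ a\lhd W^b\ \vee\ b\lhd W_a)\}.$$

So Lemma 7.1 applies.

Conversely, omit clause (1) from the definitions of $X$ and $Z_x$ in §3, and read the existential quantifier in the cover of $\mathbf Q$ weakly. These spaces are countably based and have stable covers. Clause (1) served only to make the spaces overt. Clause (3) is stable, so Lemma 3.2(iii) holds for the modified $\mathbf Q$. The proofs of Lemmas 4.1, 4.2(a) and 4.3 therefore still apply. So Proposition 4.4 holds, and §5 gives LFP. ∎

For contrast we record a positive case, which is presumably folklore. A formal topology $Y$ is *locally compact* if it has a family of sets $\mathrm{wb}(b)$ with $b\lhd\mathrm{wb}(b)$, such that each $b'\in\mathrm{wb}(b)$ is covered by a finitely enumerable subset of any cover of $b$.

**Proposition 7.2.** *In CZF, $X\times Y$ exists if $Y$ is locally compact and $X$ is arbitrary.*

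*Proof.* Given $U$, put $H(c)=\{a:c\lhd({\downarrow}U)_a\}$, which is downward closed. Put

$$\widehat U=\{(a,b): a\lhd H(b')\text{ for all }b'\in\mathrm{wb}(b)\}.$$

This set contains $U$ and is saturated in the first variable.

Suppose that $b\lhd\widehat U_a$ and $b'\in\mathrm{wb}(b)$. Then $b'\lhd\{c_1,\dots,c_k\}$, where each $c_i$ belongs to $\mathrm{wb}(c)$ for some $c\in\widehat U_a$. By localization, $a\lhd\bigcap_iH(c_i)\subseteq H(b')$. So $\widehat U$ is bisaturated.

Let $W\supseteq U$ be bisaturated. Then $H(c)\subseteq W^c$ for every $c$. Hence $(a,b)\in\widehat U$ implies $\mathrm{wb}(b)\subseteq W_a$, and so $(a,b)\in W$. ∎

Thus the compact regular spaces at the centre of [Sp], being locally compact, have products with all formal topologies. By parts (a) and (b) of Theorem 1, neither regularity nor compactness alone is enough, even for overt spaces.

## 8. Positively closed subspaces

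Following [Sp], a subset $F$ of the base is *positively closed* if $u\in F$ and $u\lhd U$ imply that $U\cap F$ is inhabited. The subspace *determined by* $F$ is the least cover $\lhd_F$ that contains $\lhd$ and satisfies $u\lhd_F\{u\}\cap F$ for all $u$. As always, saturations must be sets.

Spitters constructs $\lhd_F$ when $\lhd$ is inductively generated. He also shows that for located $F$ it coincides with a closed subspace. Theorem 4 says that some hypothesis of this kind is needed.

A *truth value* is a subset of $\{0\}$. A *nucleus* is an inflationary, idempotent class function on truth values that preserves binary meets.

**Lemma 8.1.** *Assume that every positively closed subset of a formal topology determines a subspace. Let $j$ be a nucleus, and let $e$ and $p_0\supseteq p_1\supseteq\cdots$ be truth values. Then there is a least truth value $w$ such that*

$$e\to w,\qquad j(w)\to w,\qquad (p_N\to w)\to w\ \text{ for all }N.\tag{$**$}$$

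*Proof.* Take basic opens $a_N$ and $d_N$ for $N\in\mathbb N$, with $a_M\le a_N$ and $d_M\le a_N$ whenever $M\ge N$. Let $\alpha(U)$ be the truth value of "some $a_M$ belongs to $U$". Define

$$d_N\lhd U:\Leftrightarrow d_N\in{\downarrow}U,\qquad a_N\lhd U:\Leftrightarrow(\forall M\ge N)\,(d_M\in{\downarrow}U)\ \text{ and }\ j(\alpha(U)).$$

This is a formal topology, because $j$ is a nucleus and $\alpha(U\wedge V)=\alpha(U)\wedge\alpha(V)$.

The set $F=\{a_N,d_N:p_N\}$ is upward closed. If $u\in F$ has index $N$ and $u\lhd U$, then $d_N\in F\cap{\downarrow}U$, so $U$ meets $F$. Thus $F$ is positively closed.

Put $D=\{d_N:N\in\mathbb N\}$. For a truth value $v$, put $U_v=D\cup\{a_N: N\in\mathbb N,\ v\}$. Let $w$ be the truth value of $a_0\lhd_FU_e$. Since $a_N\le a_0\lhd D\cup\{a_N\}$, the $\lhd_F$-saturation of $U_e$ is $U_w$. We check $(**)$.

- Since $U_e\subseteq U_w$, we have $e\to w$.
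- If $j(w)$ holds, then $a_0\lhd U_w$, so $w$ holds.
- If $p_N\to w$, then $a_N\lhd_F\{a_N\}\cap F\subseteq U_w$, so $w$ holds.

Now let $w'$ satisfy $(**)$. Define a formal topology by

$$u\lhd'U:\Leftrightarrow u\in D\ \text{ or }\ ((\alpha(U)\to w')\to w').$$

It contains $\lhd$, because $j(w')\to w'$. It satisfies $u\lhd'\{u\}\cap F$, because $(p_N\to w')\to w'$. So it contains $\lhd_F$. Hence $w$ implies $(e\to w')\to w'$, and therefore $w$ implies $w'$. ∎

**Proof of Theorem 4.** Let $X$ be the space of §3, and consider the Kripke, or presheaf, model over the poset $B$. Its classes are presheaves of classes, as in [Ga].

The truth values at stage $a$ are the downward closed subsets of ${\downarrow}a$. Saturation in $X$, followed by intersection with ${\downarrow}a$, commutes with restriction by localization. It therefore defines a nucleus $j$ in the model. The sets $J$ and $O_N$ define global truth values $e$ and $p_N$.

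For a downward closed $W\subseteq B$, the truth value of $p_N\to W$ is $\{a:\{a\}\wedge O_N\subseteq W\}$. So $W$ satisfies $(**)$ at stage $\top$ exactly when it is admissible. Lemma 8.1, applied in the model at stage $\top$, therefore yields a least admissible set $W$.

Let $x$ be free. Apply Lemma 4.1 to the inclusion $Z_x\to X$ with $O=J$. By Lemma 3.2, this gives an admissible set that omits $\top$. Hence $\top\notin W$. So $W$ is a detector, and §5 gives LFP.

Finally, a construction in CZF that treats the cover as an arbitrary predicate remains valid in presheaf models, and this is verifiable in CZF [Ga]. Such a construction of $\lhd_F$ would therefore make LFP provable in CZF, which is impossible by §6. ∎
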